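\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A finitely presented localization of a finite $p$-group]{A finitely presented non-nilpotent localization of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Kadantsev that a finite $p$-group can have an infinite non-nilpotent localization. For each prime power $q\ge 3$, we embed a group $G$ of order $q^6$ and class $3$ locally into a finitely presented group $H$ that contains a non-abelian free group. The group $H$ is an explicit amalgam built from $G$ and the $(2,3,7)$ triangle group, and the proof uses only basic facts about trees and the hyperbolic plane. The case $q=4$ answers their question about $2$-groups.
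\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A \emph{localization} of groups is a functor $L\colon\mathrm{Grp}\to\mathrm{Grp}$ with a coaugmentation $\eta\colon\mathrm{Id}\to L$ for which the two maps $\eta L, L\eta\colon L\to L^2$ agree and are invertible. Abelianization is the simplest non-trivial example; surveys can be found in \cite{Casacuberta,Libman}.

Localizations of abelian groups are abelian, and nilpotency of class at most $2$ is also preserved \cite{Casacuberta,Libman}. This makes two questions of Farjoun natural.

\begin{question}
Is $LG$ nilpotent whenever $G$ is?
\end{question}
\begin{question}
Is $\eta_G\colon G\to LG$ onto whenever $G$ is a finite $p$-group?
\end{question}

Both can be studied one homomorphism at a time. Given $f\colon G\to H$, a group $Y$ is \emph{$f$-local} if composition with $f$ is a bijection $\Hom(H,Y)\to\Hom(G,Y)$. The reflection onto the $f$-local groups is a localization $L_f$. One says that $f$ is \emph{local} if $H$ itself is $f$-local. Then $f$ is the universal map from $G$ to an $f$-local group, so $L_fG\cong H$.

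The following results are known.
\begin{itemize}
\item Nilpotency is preserved by localizations that preserve reflexive coequalizers \cite{AIP}, and by those induced by binomial rings \cite{IKK}.
\item A local map from a finite $p$-group of class at most $3$ to a \emph{finite} group is onto \cite{Aschbacher}.
\item In general both questions have negative answers. For each odd prime $p$, Ivanov and Kadantsev \cite{IK} found a local embedding of a group of order $p^6$ and class $3$ into an infinite non-nilpotent group.
\end{itemize}

The proof in \cite{IK} starts from a simple group with all proper subgroups cyclic, supplied by Obraztsov's embedding theorems \cite{Obraztsov}. It then builds a central extension of this group by analysing a relation module with Ol'shanskii's graded diagrams \cite{Olshanskii}. We give an elementary proof, which also yields a stronger statement.

\begin{theorem*}
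Let $q\ge 3$ be a power of a prime $p$. Some group $G$ of order $q^6$ and nilpotency class $3$ admits a local embedding $f\colon G\hookrightarrow H$, where $H$ is finitely presented and contains a free group of rank $2$. In particular, $L_fG\cong H$ is countably infinite and not nilpotent.
\end{theorem*}

For $q=p$ odd this contains the main theorem of \cite{IK}. For $q=4$ it gives a $2$-group with a non-nilpotent localization, which answers \cite[Question~4]{IK}.

The group $G=\langle a,b\rangle$ is metacyclic, with $G'$ generated by $z=[a,b]$; let $D$ be the centralizer of $z$ in $G$ (Section~\ref{section:G}). We reach $H$ in three steps.
\begin{enumerate}
\item In the $(2,3,7)$ triangle group $A$ we choose hyperbolic elements $x,y$ that generate a free group and have different translation lengths (Section~\ref{section:A}).
\item We show that $T=\langle A,t\mid t^q=1,\ x^t=y\rangle$ is rigid, by letting it act on a tree (Section~\ref{section:T}).
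\item We twist the last relation by $z$ and put
\[ H=\langle\, G,A\mid [D,A]=1,\ x^b=yz\,\rangle, \]
so that $H/D=T$ (Section~\ref{section:H}).
\end{enumerate}

Several ideas here are borrowed. For $q=p$ the group $G$ is the one in \cite{IK}. From that paper we also take the dichotomy for endomorphisms of $G$, which we reprove more briefly, and the plan of making $H/D$ rigid while tying $G'$ to a perfect subgroup. Bridson and Short \cite{BS} control endomorphisms by attaching, along free subgroups, rigid groups that fix a point of every tree on which they act. Gluing was used to build localizations in \cite{BF}, and the cyclic pattern of the relation $x^t=y$ recalls Higman's group \cite{Higman}. What is new is the group $H$: the splitting of $T$ replaces the simple group, and the single relation $x^b=yz$ replaces its central extension.

The appendix states the textbook facts that we use, labelled (T1)--(T4) and (F1)--(F4). No result of \cite{IK} is assumed. Our targets are infinite, so we do not address \cite[Question~3]{IK}, which asks whether a finite localization of a finite nilpotent group must be nilpotent.

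\subsection*{Conventions}
Throughout, $q\ge3$ is a power of a prime $p$. Conjugates and commutators are $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. To \emph{conjugate a homomorphism} $\alpha$ by $h$ is to replace it by $g\mapsto\alpha(g)^h$. Groups act on trees on the right, and the trivial group counts as cyclic.

\section{The finite \texorpdfstring{$p$}{p}-group \texorpdfstring{$G$}{G}}\label{section:G}

Let
\[ G=\langle\, a,b\mid a^{q^3}=1,\ b^{q^3}=a^{q^2},\ a^b=a^{1+q}\,\rangle,\qquad z=[a,b]=a^q. \]
Define $\varepsilon\colon G\to\mathbb Z/q$ by $\varepsilon(a)=0$ and $\varepsilon(b)=1$, and put $D=\ker\varepsilon$.

\begin{lemma}\label{lemma:G}
The group $G$ has order $q^6$ and class $3$. The quotient $G/\langle a\rangle$ is cyclic of order $q^3$, the element $b^{q^2}$ is central, and $G'=\langle z\rangle$ has order $q^2$. For all $g\in G$,
\begin{equation}\label{eq:identities}
z^g=z^{1+q\varepsilon(g)},\qquad g^{q^3}=z^{q\varepsilon(g)}.
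\end{equation}
In particular, $D$ is the centralizer of $z$.
\end{lemma}
\begin{proof}
If $r\equiv1\pmod q$, then
\begin{equation}\label{eq:sum}
1+r+\dots+r^{q^m-1}=\prod_{i=0}^{m-1}\bigl(1+r^{q^i}+\dots+r^{(q-1)q^i}\bigr)\equiv0\pmod{q^m}.
\end{equation}
Taking $r=1+q$ and $m=2$ gives $(1+q)^{q^2}\equiv1\pmod{q^3}$. So $a^{q^2}$ and $b^{q^2}$ are central in the semidirect product $\mathbb Z/q^3\rtimes\mathbb Z$ defined by the first and third relations. The group $G$ is its quotient by the central subgroup $\langle b^{q^3}a^{-q^2}\rangle$, which meets $\langle a\rangle$ trivially. Hence $\langle a\rangle$ and $G/\langle a\rangle$ both have order $q^3$.

The subgroup $\langle z\rangle$ is normal, so it equals $G'$. We have $[z,a]=1$, while $[z,b]=z^q=b^{q^3}$ is central and non-trivial. Thus the class is $3$.

Finally, let $g=b^ja^i$ and $r=(1+q)^j$. Then $z^g=z^r=z^{1+qj}$, and by \eqref{eq:sum}
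\[ g^{q^3}=b^{jq^3}a^{i(1+r+\dots+r^{q^3-1})}=z^{qj}.\qedhere \]
\end{proof}

\begin{proposition}\label{prop:G}
Let $\alpha$ be an endomorphism of $G$. Then either $\alpha(z)=1$, or $\varepsilon\circ\alpha=\varepsilon$ and $\alpha(z)=z^k$ with $k\equiv1\pmod q$.
\end{proposition}
\begin{proof}
Since $G'=\langle z\rangle$, we have $\alpha(z)=z^k$ for some $k$. Put $j=\varepsilon(\alpha(b))$. Applying $\alpha$ to $b^{q^3}=z^q$ and to $z^b=z^{1+q}$, and using \eqref{eq:identities}, we get
\[ j\equiv k,\qquad kj\equiv k\pmod q. \]
As $q$ is a prime power, either $j\equiv k\equiv1$ or $j\equiv k\equiv0\pmod q$.

Write $\alpha(a)=b^la^i$. Since $\alpha(a)^q=z^k$ lies in $\langle a\rangle$, we have $q^2\mid l$. So $b^l$ is central and $\varepsilon(\alpha(a))=0$. This settles the case $j\equiv k\equiv1$.

Let $j\equiv k\equiv0$. From $z^k=\alpha(a)^q=b^{lq}z^i$ and $b^{lq}\in\langle z^q\rangle$ we obtain $q\mid i$. Thus $\alpha(a)$ is a central element times a power of $z$, and so it commutes with $\alpha(b)\in D$. Therefore $\alpha(z)=[\alpha(a),\alpha(b)]=1$.
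\end{proof}

\section{The triangle group \texorpdfstring{$A$}{A}}\label{section:A}

We regard
\[ A=\langle\, r,s\mid r^2=s^3=(rs)^7=1\,\rangle \]
as a Fuchsian subgroup of $\PSL_2(\mathbb R)$, as in (F1). A homomorphism that kills one of $r$, $s$, $rs$ kills all three, because $2$, $3$, $7$ are pairwise coprime. In an abelian quotient the order of $rs$ divides both $6$ and $7$, so $A$ is perfect. By (T2) and (T3), every action of $A$ on a tree without inversions has a fixed vertex.

Let $\ell$ denote translation length. By (F3) we can fix hyperbolic elements $x,y\in A$, with four distinct fixed points on the boundary circle, such that
\[ C=\langle x,y\rangle\ \text{is free of rank $2$},\qquad \ell(x)\neq\ell(y). \]
(For the inequality, replace $x$ by $x^2$ if necessary.)

\begin{lemma}\label{lemma:A}
Every non-trivial endomorphism $\psi$ of $A$ is the restriction of conjugation by an isometry of the hyperbolic plane, possibly orientation-reversing. Consequently:
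\begin{enumerate}
\item $\ell(\psi(x))=\ell(x)$ and $\ell(\psi(y))=\ell(y)$;
\item $\psi(x)$ and $\psi(y)$ do not commute and are not conjugate in $A$;
\item if $\psi$ fixes $x$ and $y$, then $\psi=\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $\psi(r)$, $\psi(s)$, $\psi(rs)$ have orders exactly $2$, $3$, $7$. Conjugating by an isometry of the upper half-plane, we move the centres of the rotations $\psi(s)$ and $\psi(r)$ to $i$ and $\lambda i$, where $\lambda\ge1$. Reflecting in the imaginary axis if necessary, we then have
\[ \psi(r)=\pm\begin{pmatrix}0&-\lambda\\ \lambda^{-1}&0\end{pmatrix},\qquad
\psi(s)=\pm\frac12\begin{pmatrix}1&\sqrt3\\-\sqrt3&1\end{pmatrix}. \]
Hence
\[ |\tr\psi(rs)|=\tfrac{\sqrt3}{2}(\lambda+\lambda^{-1})\ge2\cos(\pi/6). \]
An element of order $7$ has absolute trace $2\cos(k\pi/7)$ with $k\in\{1,2,3\}$, and the inequality leaves only $k=1$. This determines $\lambda$. So $\psi$ and $\id$ are conjugate to the same homomorphism $A\to\PSL_2(\mathbb R)$, and hence to each other.

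Assertions (1) and (2) follow at once. For (3), an isometry commuting with $x$ and $y$ fixes their four boundary fixed points, so it is the identity.
\end{proof}

\section{The amalgam \texorpdfstring{$T$}{T}}\label{section:T}

Let $B=\langle x\rangle*\langle t\rangle$, where $t$ has order $q$. The kernel $N$ of the projection $B\to\langle t\rangle$ is free on the letters $x_i=x^{t^i}$, $i\in\mathbb Z/q$. Conjugation by $t$ adds $1$ to every subscript. We identify $C$ with $\langle x_0,x_1\rangle$ by setting $x=x_0$ and $y=x_1$. Then
\[ T=\langle\, A,t\mid t^q=1,\ x^t=y\,\rangle=A*_CB. \]
Let $X$ be the Bass--Serre tree of this splitting (T1). Its vertices are the cosets $Ag$ (of \emph{type $A$}) and $Bg$ (of \emph{type $B$}). The edges at the vertex $B$ are the cosets $Cg$ with $g\in B$.

\begin{lemma}\label{lemma:torsion}
Each finite subgroup of $T$ is conjugate into $A$ or into $\langle t\rangle$. The centralizer of $t$ in $T$ is $\langle t\rangle$.
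\end{lemma}
\begin{proof}
For the first claim, apply (T2) to $T$ and then to $B$. Since $C$ is torsion-free, $t$ fixes no edge of $X$, so its only fixed vertex is $B$. The centralizer of $t$ therefore lies in $B$. The same argument in the tree of the free product $B$ shows that it is $\langle t\rangle$.
\end{proof}

Since $q\ge3$, for $i\ne0$ the subsets $\{0,1\}$ and $\{i,i+1\}$ of $\mathbb Z/q$ have at most one element in common. This is used in both of the next two proofs.

\begin{lemma}\label{lemma:edges}
Let $g\in B$.
\begin{enumerate}
\item If $g\notin C$, then $C\cap C^g$ is cyclic.
\item If $C^g$ contains both $u$ and $u^{t^j}$, where $u\ne1$ and $t^j\ne1$, then $Cg=Ct^i$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
After multiplying $g$ on the left by an element of $C$, we may write $g=t^in$, where $n\in N$ is a reduced word that does not begin with $x_i^{\pm1}$ or $x_{i+1}^{\pm1}$. The non-trivial elements of $C^g$ are then the words $n^{-1}cn$, with $c$ a non-empty reduced word in $x_i,x_{i+1}$. These words are reduced as written.

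(1) If one of them lies in $C$, then $n\in C$ and $c\in C$. As $g\notin C$, we have $i\ne0$. So $C\cap C^g$ lies in the conjugate by $n$ of the cyclic group $\langle x_0,x_1\rangle\cap\langle x_i,x_{i+1}\rangle$.

(2) If $n\ne1$, all these words end in the same letter. But conjugation by $t^j$ changes the last letter of $u$. Hence $n=1$.
\end{proof}

The following rigidity property is the main step of the paper.

\begin{proposition}\label{prop:T}
Let $\psi\colon A\to T$ be a non-trivial homomorphism, and let $\tau\in T$ be an element of finite order with $\psi(x)^\tau=\psi(y)$. After conjugating $\psi$ and $\tau$ by the same element of $T$, we have $\tau=t$, $\psi(A)\subseteq A$, and one of the following:
\begin{enumerate}
\item $\psi=\id_A$;
\item $\psi(x)=x^{-1}$ and $\psi(y)=y^{-1}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $u=\psi(x)$ and $v=\psi(y)=u^\tau$. The group $\psi(A)$ fixes a vertex $w$ of $X$. Any homomorphism $A\to B$ is trivial: its image fixes a vertex in the tree of the free product $B$, so it is both cyclic and perfect. Thus $w$ has type $A$. By Lemma~\ref{lemma:A}(2), the elements $u,v$ do not commute and are not conjugate in the stabilizer of $w$. In particular, $\tau$ does not fix $w$.

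\emph{The element $\tau$ fixes a neighbour of $w$.} Let $w'$ be the vertex fixed by $\tau$ that is nearest to $w$. The element $v=u^\tau$ fixes $w$ and $w\tau$, and $u=v^{\tau^{-1}}$ fixes $w$ and $w\tau^{-1}$. By (T4), both $u$ and $v$ fix the geodesic $[w,w']$ pointwise. If this geodesic had length at least $2$, its first two edges would meet at a vertex of type $B$. Then $u$ and $v$ would commute by Lemma~\ref{lemma:edges}(1). So $[w,w']$ is a single edge, and $w'$ has type $B$.

\emph{Standard position.} Conjugating in $T$, we make $w'$ the vertex $B$. Conjugating further in $B$, we make $\tau=t^j\neq1$. The stabilizer of the edge $[w,w']$ contains $u$ and $u^{t^j}$, so this edge is $Ct^i$ for some $i$, by Lemma~\ref{lemma:edges}(2). Conjugation by $t^{-i}$ does not change $\tau$ and moves the edge to $C$. Now $\psi(A)\subseteq A$ and $u,v\in C$.

\emph{Comparison of lengths.} The reduced word $u$ involves only $x_0$ and $x_1$, and this remains true when $j$ is added to all its subscripts. So, for some integer $k\ne0$, either
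\[ \tau=t,\quad (u,v)=(x^k,y^k),\qquad\text{or}\qquad \tau=t^{-1},\quad (u,v)=(y^k,x^k). \]
In the second case Lemma~\ref{lemma:A}(1) gives $\ell(x)=|k|\ell(y)$ and $\ell(y)=|k|\ell(x)$, contradicting $\ell(x)\ne\ell(y)$. In the first case it gives $k=\pm1$, and if $k=1$, then $\psi=\id_A$ by Lemma~\ref{lemma:A}(3).
\end{proof}

\section{The target group \texorpdfstring{$H$}{H} and locality}\label{section:H}

Let $H$ be the quotient of $G*A$ by the relations
\begin{equation}\label{eq:H}
[d,g]=1\quad(d\in D,\ g\in A),\qquad x^b=yz.
\end{equation}
It suffices to take $g\in\{r,s\}$, so $H$ is finitely presented. The image of $D$ is normal in $H$, and killing it turns \eqref{eq:H} into the presentation of $T$. We thus get a surjection $\pi\colon H\to T$ that is the identity on $A$ and sends $g\in G$ to $t^{\varepsilon(g)}$.

\begin{lemma}\label{lemma:embedding}
The groups $G$ and $D\times A$ embed in $H$. They are the preimages under $\pi$ of $\langle t\rangle$ and $A$, respectively.
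\end{lemma}
\begin{proof}
Let $P=G*_D(D\times\langle\tilde x\rangle)$, where $\tilde x$ has infinite order. Then $D$ is normal in $P$ and $P/D\cong B$. The element $\tilde y=\tilde x^{\,b}z^{-1}$ centralizes $D$, because $D^b=D$ and $z$ is central in $D$. The images of $\tilde x,\tilde y$ in $B$ form the free basis $x_0,x_1$ of $C$. Hence $\langle D,\tilde x,\tilde y\rangle\cong D\times C$, and we can form
\[ P*_{D\times C}(D\times A),\qquad\text{with }\tilde x=x,\ \tilde y=y. \]
Eliminating $\tilde x$ from the presentation of this amalgam gives \eqref{eq:H}. So the amalgam is $H$, and its factors embed. The last claim follows from $\ker\pi=D$.
\end{proof}

Call a homomorphism $\alpha\colon G\to H$ \emph{standard} if
\[ \alpha(G)\subseteq G,\qquad\varepsilon\circ\alpha=\varepsilon,\qquad\alpha(z)=z. \]

\begin{lemma}\label{lemma:from-G}
Every homomorphism $\alpha\colon G\to H$ either kills $z$ or is conjugate to a standard one. In particular, $\alpha(z)\in\langle z\rangle$ and $\alpha(z)\ne z^{-1}$.
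\end{lemma}
\begin{proof}
By Lemmas~\ref{lemma:torsion} and~\ref{lemma:embedding}, we may conjugate $\alpha$ so that its image lies in $D\times A$ or in $G$.

Suppose the image lies in $D\times A$. The component $G\to A$ kills $z$, since finite subgroups of $A$ are cyclic (F2). The component $G\to D$ kills $z$ by Proposition~\ref{prop:G}. So $\alpha(z)=1$.

Suppose the image lies in $G$ and $\alpha(z)\ne1$. By Proposition~\ref{prop:G} and \eqref{eq:identities}, we have $\varepsilon\circ\alpha=\varepsilon$ and $\alpha(z)=z^{1+qe}=z^{b^e}$ for some $e$. Conjugation by $b^{-e}$ makes $\alpha$ standard.

For the last claim, note that $A$ centralizes $z$. So the conjugates of $z$ in $H$ are the elements $z^{1+qe}$, and $z^{-1}$ is not among them because $q\ge3$.
\end{proof}

\begin{lemma}\label{lemma:from-H}
Let $\theta$ be an endomorphism of $H$ with $\theta(A)\ne1$. Then some conjugate of $\theta$ fixes $A$ pointwise, fixes $z$, and sends $b$ into $Db$.
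\end{lemma}
\begin{proof}
Put $\psi=\pi\circ\theta|_A$ and $\tau=\pi(\theta(b))$. Since $A$ is perfect and $D$ is nilpotent, $\psi$ is non-trivial. By Lemma~\ref{lemma:from-G} we have $\theta(z)\in D$, so the relation $x^b=yz$ gives $\psi(x)^\tau=\psi(y)$. Thus Proposition~\ref{prop:T} applies, and we conjugate $\theta$ by a lift of the element that it provides.

Now $\theta(b)\in Db$ and $\theta(A)\subseteq D\times A$. As $A$ is perfect, $\theta(A)\subseteq A$, and so $\theta|_A=\psi$. In particular, $\theta(x)=x^k$ and $\theta(y)=y^k$ with $k=\pm1$. Since $D$ centralizes $A$,
\[ y^k\theta(z)=\theta(x^b)=(x^k)^b=(yz)^k=y^kz^k. \]
Hence $\theta(z)=z^k$, and Lemma~\ref{lemma:from-G} excludes $k=-1$. So we are in case (1) of Proposition~\ref{prop:T}, and $\theta(z)=z$.
\end{proof}

\begin{theorem}\label{thm:local}
Restriction to $G$ is a bijection $\Hom(H,H)\to\Hom(G,H)$.
\end{theorem}
\begin{proof}
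Restriction commutes with conjugation. By Lemma~\ref{lemma:from-G}, it is therefore enough to show that $\alpha\colon G\to H$ has a unique extension when it kills $z$ or is standard.

\emph{Existence.} If $\alpha(z)=1$, extend $\alpha$ by the trivial map on $A$; this respects \eqref{eq:H}. If $\alpha$ is standard, extend it by the identity on $A$. This respects \eqref{eq:H} because $\alpha(D)\subseteq D$, $\alpha(b)\in Db$ and $\alpha(z)=z$.

\emph{Uniqueness.} Let $\theta$ extend $\alpha$. We show that $\alpha$ determines $\theta|_A$. If $\alpha(z)=1$, then no conjugate of $\theta$ fixes $z$, so $\theta(A)=1$ by Lemma~\ref{lemma:from-H}.

Let $\alpha$ be standard. Then $\theta(A)\ne1$, since $\theta(y^{-1}x^b)=z\ne1$. Choose $h\in H$ such that the conjugate of $\theta$ by $h$ is as in Lemma~\ref{lemma:from-H}. Both $\theta$ and this conjugate fix $z$ and send $b$ into $Db$. Hence
\[ z^h=z,\qquad t^{\pi(h)}=t. \]
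The second equation gives $h\in G$, by Lemmas~\ref{lemma:torsion} and~\ref{lemma:embedding}. The first then gives $h\in D$. So $h$ centralizes $A$, and $\theta$ itself is the identity on $A$.
\end{proof}

Thus the inclusion $f\colon G\hookrightarrow H$ is local. The group $G$ has order $q^6$ and class $3$ by Lemma~\ref{lemma:G}, and the finitely presented group $H$ contains the free group $C$ by Lemma~\ref{lemma:embedding}. This proves the theorem of the introduction.

\appendix
\section{Trees and Fuchsian groups}

\subsection{Groups acting on trees}
The following facts are in \cite[Chapter~I, \S\S1, 4, 6]{Serre}. All actions are without inversions.
\begin{enumerate}
\item[(T1)] The factors of an amalgamated free product $U*_WV$ embed in it. The cosets $Ug$ and $Vg$ are the vertices of a tree, in which the edge $Wg$ joins $Ug$ to $Vg$. The group acts on this tree with stabilizers $U^g$, $V^g$ and $W^g$.
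\item[(T2)] A finite group acting on a tree fixes a vertex. So a finite subgroup of $U*_WV$ is conjugate into $U$ or $V$.
\item[(T3)] If each of the tree automorphisms $g$, $h$, $gh$ fixes a vertex, then $g$ and $h$ have a common fixed vertex.
\item[(T4)] Suppose a tree automorphism $\tau$ fixes some vertex, and let $w'$ be the fixed vertex nearest to a given vertex $w$. Then the geodesics $[w,w\tau]$ and $[w,w\tau^{-1}]$ pass through $w'$.
\end{enumerate}

\subsection{Isometries of the hyperbolic plane}
For these facts see \cite{Beardon}. We identify $\PSL_2(\mathbb R)$ with the group of orientation-preserving isometries of the upper half-plane.
\begin{enumerate}
\item[(F1)] Take the group generated by the reflections in the sides of a triangle with angles $\pi/2$, $\pi/3$, $\pi/7$. Its orientation-preserving subgroup is a non-elementary Fuchsian group with presentation $\langle r,s\mid r^2=s^3=(rs)^7=1\rangle$.
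\item[(F2)] A finite subgroup of $\PSL_2(\mathbb R)$ consists of rotations about one point, and so is cyclic.
\item[(F3)] A non-elementary Fuchsian group contains two hyperbolic elements with no common fixed point on the boundary circle. By ping-pong, sufficiently high powers of two such elements generate a free group of rank $2$.
\item[(F4)] The translation length $\ell(g)$ of a hyperbolic element $g$ is positive, is invariant under conjugation by isometries, and satisfies $\ell(g^k)=|k|\ell(g)$. An isometry fixing three boundary points is the identity.
\end{enumerate}

\section*{Use of artificial intelligence}
This text, including the construction of $H$ and the proofs, was produced by an AI system. It has not been refereed or formally verified.

\end{document}
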